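\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ext}{ext}

\newtheorem{maintheorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Small diameter property of isotropic space-tiling zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

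\begin{document}

\begin{abstract}
Every $n$-dimensional zonoid has a linear image of volume one and diameter $O(\sqrt n)$. Whether the isotropic image has this property is an open problem. We solve it, with the optimal constant, for all zonotopes that tile space by translations: if such a zonotope has identity covariance matrix, then its circumradius is at most $\sqrt{3n}$, with equality only for the cube. The proof rests on an exact formula for the covariance matrix as a weighted sum of orthogonal projections onto the spans of circuits. For an arbitrary zonotope we prove the bound $\sqrt{12\kappa^3n}$, where $\kappa$ is the circuit imbalance of the generating directions. Neither bound depends on the number or the lengths of the generators. The problem for general zonoids is not resolved here.
\end{abstract}

\maketitle

\section{Introduction}

The covariance matrix of a convex body says where most of its volume lies, but it says much less about how far the body extends. For an origin-symmetric convex body $K\subset\R^n$ and a linear form $h$, let
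$$\sigma^2(h)=\frac1{\Vol K}\int_Kh(x)^2\,dx\qquad\text{and}\qquad w(h)=\max_Kh-\min_Kh$$
be the variance and the width of $h$. The \emph{isotropic radius} of $K$ is the linear invariant
$$\rad(K)=\max_{h\neq0}\frac{w(h)}{2\sigma(h)},$$
that is, the circumradius of a linear image of $K$ with identity covariance matrix. It is at least $\sqrt n$, and at most $\sqrt{n(n+2)}$ by a theorem of Kannan, Lov\'asz and Simonovits \cite{KLS}. The cube has isotropic radius $\sqrt{3n}$, while that of the cross-polytope is of order $n$.

A \emph{zonotope} is a Minkowski sum of segments, and a \emph{zonoid} is a limit of zonotopes. By results of Ball \cite{Ball}, every zonoid has a linear image of volume one and diameter $O(\sqrt n)$. Paouris \cite{Pao} used this \emph{small diameter} position to find subgaussian directions on zonoids; see also \cite{BGVV}. The position in question need not be isotropic, and to our knowledge it has remained open whether isotropic zonoids have small diameter, that is, whether $\rad(Z)=O(\sqrt n)$ for every zonoid $Z$.

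We study this problem for the zonotopes
$$Z_{A,\mu}=\sum_{j=1}^N\mu_j\left[-\tfrac12a_j,\tfrac12a_j\right],$$
where $A=(a_1,\dots,a_N)$ is a configuration of nonzero vectors spanning $\R^n$ and the weights $\mu_j>0$ are arbitrary. Our first main result is a complete answer for zonotopes that tile space. This class contains all weighted graphical zonotopes and the Voronoi cells of all tropical Jacobians.

\begin{maintheorem}\label{main:sharp}
If a zonotope $Z$ tiles $\R^n$ by translations, then $\rad(Z)\le\sqrt{3n}$. Equality holds if and only if $Z$ is a parallelepiped.
\end{maintheorem}

This is proved as Theorem \ref{thm:sharp}. The closest earlier result that we know of is due to Magazinov \cite{Mag}: the mean of $|x|^2$ over the Voronoi cell of a lattice is at least one third of its maximum. This gives the bound $\sqrt{3n}$ for those Voronoi cells whose covariance matrix happens to be scalar. In general it controls only the trace of the covariance matrix, whereas Theorem \ref{main:sharp} requires a lower bound in each direction. We obtain one by computing the whole matrix. Up to an affine map, the space-tiling zonotopes are the $Z_{A,\mu}$ with $A$ unimodular, and for these we prove:

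\begin{maintheorem}\label{main:cov}
Let $A$ be unimodular, and give $\R^n$ the inner product for which $\sum_j\mu_j\,a_j\otimes a_j$ is the identity. Let $B$ be a random basis of $A$, chosen with probability proportional to $\prod_{i\in B}\mu_i$. Then
$$\Cov(Z_{A,\mu})=\frac16\sum_{j=1}^N\mu_j\,\E\,\frac{\pi_{C(B,j)}}{|C(B,j)|},$$
where $C(B,j)$ is the fundamental circuit of $j$, understood as two copies of $j$ if $j\in B$, and $\pi_C$ is the orthogonal projection onto the span of $C$.
\end{maintheorem}

The proof is given with Theorem \ref{thm:cov}. For tropical Jacobians, the trace of this operator was computed, in potential theoretic terms, by de Jong and Shokrieh \cite{dJS}. Like theirs, our computation begins with a dissection into parallelepipeds.

For general $A$ the identity is replaced by an inequality. It involves the \emph{circuit imbalance} $\kappa(A)$, the largest ratio between the absolute values of two coefficients of a minimal linear dependence in $A$.

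\begin{maintheorem}\label{main:kappa}
For every configuration $A$ and all positive weights $\mu$, we have $\rad(Z_{A,\mu})\le\sqrt{12\,\kappa(A)^3\,n}$.
\end{maintheorem}

This is Theorem \ref{thm:kappa} below. It solves the small diameter problem for further families, which we record in Corollary \ref{cor:classes}:

\begin{corollary*}
A zonotope whose edges are parallel to roots of a classical root system has isotropic radius at most $\sqrt{96n}$. A zonotope whose edges are parallel to columns of an integer matrix with all minors at most $\Delta$ in absolute value has isotropic radius at most $\sqrt{12\Delta^3n}$.
\end{corollary*}

Circuit imbalances are unbounded, so these theorems do not cover all zonoids. They do suggest a sharp form of the general problem:

\begin{question*}
Is $\rad(Z)\le\sqrt{3n}$ for every $n$-dimensional zonoid $Z$?
\end{question*}

\noindent\textbf{Roadmap of the paper.} Section \ref{sec:background} collects the facts about zonotopes that we use and sets up notation. Section \ref{sec:moment} writes the second moment of any zonotope as a sum over lists of $n+2$ generators. In Section \ref{sec:form} we attach a quadratic form to the circuits of $A$ and bound it from below by the width. Section \ref{sec:compare} compares this form with the variance. Theorems \ref{main:sharp}, \ref{main:cov} and \ref{main:kappa} are deduced in Section \ref{sec:proofs}, which ends with an application to Alexander polynomials.

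\section{Zonotope background}\label{sec:background}

Throughout, $Z=Z_{A,\mu}$ and $V=\Vol Z$. For a linear form $h$ we write $h_j=h(a_j)$, so that $w(h)=\sum_j\mu_j|h_j|$.

\subsection{Space-tiling zonotopes}
The configuration $A$ is \textbf{unimodular} if any $n$ of its vectors have determinant $0$ or $\pm1$.

\begin{theorem}[\cite{McM75,McM80}; see also \cite{DG}]\label{thm:mcmullen}
A zonotope tiles $\R^n$ by translations if and only if it is affinely equivalent to some $Z_{A,\mu}$ with $A$ unimodular.
\end{theorem}

\subsection{Dissection into parallelepipeds}
Let $v_1,\dots,v_K$ be nonzero vectors spanning $\R^n$. Call $\rho\in\R^K$ \textbf{generic} if $\rho\cdot\lambda\neq0$ for every nonzero linear dependence $\lambda$ of minimal support. For a basis $B\subset[K]$ and $j\notin B$, let $\lambda^{B,j}$ be the dependence supported in $B\cup\{j\}$ whose $j$th entry is $1$, and put
$$\varepsilon_j(B)=\sgn(\rho\cdot\lambda^{B,j}).$$
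The number $\ext(B)$ of indices $j\notin B$ with $\varepsilon_j(B)=1$ is the \textbf{external semi-activity} of $B$. The dissection of a zonotope into parallelepipeds goes back to Shephard \cite{She}. We need the description of the pieces given by Li and Postnikov, translated so that the zonotope is centered.

\begin{theorem}[\cite{LP}; see {\cite[Theorem 6.1]{KMP}}]\label{thm:tiling}
For generic $\rho$, the parallelepipeds
$$\frac12\sum_{j\notin B}\varepsilon_j(B)\,v_j+\sum_{i\in B}\left[-\tfrac12v_i,\tfrac12v_i\right],$$
one for each basis $B$, have disjoint interiors, and their union is $\sum_j[-\frac12v_j,\frac12v_j]$.
\end{theorem}

\subsection{Lists}
Our formulas are simplest when a generator may be used more than once. A \textbf{list} of length $k$ is an element $S=(j_1,\dots,j_k)$ of $[N]^k$. Its \emph{elements} are its $k$ positions, so two occurrences of one index are different elements. For an element $e$ we write $a_e$ and $h_e$ for the corresponding vector and value. For a function $F$ of lists we set
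$$\int_kF(S)\,dS=\frac1{k!}\sum_{S\in[N]^k}\mu_{j_1}\cdots\mu_{j_k}\,F(S).$$
For instance, Theorem \ref{thm:tiling} gives $V=\int_n|\det B|\,dB$. If $F(I,J)$ does not depend on the order within $I$ or within $J$, then we have the \textbf{splitting rule}
\begin{equation}\label{eq:split}
\int_{k+l}\ \sum_{I\subset S,\ |I|=k}F(I,S\setminus I)\,dS=\int_k\int_lF(I,J)\,dJ\,dI,
\end{equation}
because each of the $\binom{k+l}k$ choices of positions contributes equally.

\subsection{Circuits}
A \textbf{circuit} is a list $C$ whose vectors are minimally dependent. In particular, $(j,j)$ is a circuit. We normalize the dependence $\sum_{e\in C}\lambda^C_ea_e=0$ by $\max_e|\lambda^C_e|=1$. The \textbf{circuit imbalance} \cite{DHNV,ENV} is
$$\kappa=\kappa(A)=\max_C\ \max_{e,f\in C}\ |\lambda^C_e/\lambda^C_f|\ \ge1.$$
The symbol $\int_{\rm circ}$ denotes the sum over all $k$ of $\int_k$, restricted to circuits.

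Let $U_C$ be the span of $C$. The quotient $\R^n/U_C$ has dimension $m_C=n+1-|C|$. We define a determinant on it by $\det_C(T)=\det(C\setminus e_0,T)$, where $|\lambda^C_{e_0}|=1$. It is well defined up to sign, and
\begin{equation}\label{eq:detC}
|\det(C\setminus e,T)|=|\lambda^C_e|\,|{\det}_C(T)|\qquad\text{for all }e\in C.
\end{equation}
We put $V_C=\int_{m_C}|\det_C(T)|\,dT$.

\subsection{The inner product}
From now on $\R^n$ carries the inner product $\langle x,y\rangle=x^T(\sum_j\mu_ja_ja_j^T)^{-1}y$, which we use to identify linear forms with vectors. Determinants and volumes keep their original meaning. The orthogonal projection onto $U_C$ is denoted by $\pi_C$. By construction,
\begin{equation}\label{eq:frame}
\sum_j\mu_j\langle y,a_j\rangle\,a_j=y,\qquad\sum_j\mu_j\langle y,a_j\rangle^2=|y|^2,\qquad\sum_j\mu_j|a_j|^2=n.
\end{equation}
Give $\R^N$ the inner product $\langle\alpha,\beta\rangle_\mu=\sum_j\mu_j\alpha_j\beta_j$. Then $y\mapsto(\langle y,a_j\rangle)_j$ is an isometry into $\R^N$, and so its adjoint satisfies
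\begin{equation}\label{eq:bessel}
\Big|\sum_j\mu_j\alpha_ja_j\Big|^2\le\sum_j\mu_j\alpha_j^2,
\end{equation}
with equality if and only if $\alpha_j=\langle y,a_j\rangle$ for some $y$ and all $j$.

\section{The second moment as a sum over planar Gale diagrams}\label{sec:moment}

The volume of $Z$ is a sum over lists of length $n$. In this section we show that its second moment is a sum over lists of length $n+2$, with terms that can be read off from a picture in the plane. We fix a linear form $h$.

\subsection{Lists of length $n+2$}
Let $S$ be a list of length $n+2$ that spans $\R^n$. Its dependences form a plane. Choosing a basis of that plane assigns to each $l\in S$ a \textbf{Gale vector} $\gamma_l\in\R^2$, so that the dependences of $S$ are exactly the vectors $(y(\gamma_l))_{l\in S}$ with $y$ a linear form on $\R^2$. Complementary Pl\"ucker coordinates of orthogonal subspaces agree up to signs and a common factor, so we may and do normalize by
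\begin{equation}\label{eq:gale}
|\det(\gamma_j,\gamma_k)|=|\det(S\setminus\{j,k\})|\qquad(j\neq k).
\end{equation}

\begin{definition}\label{def:q}
Choose a linear form $y$ on $\R^2$ that vanishes on no nonzero Gale vector, and set
$$q(S)=-\frac14\sum_{j,k\in S}\sgn y(\gamma_j)\,\sgn y(\gamma_k)\;h_jh_k\,|\det(\gamma_j,\gamma_k)|.$$
If $S$ does not span $\R^n$, set $q(S)=0$.
\end{definition}

Sort the elements with $\gamma_l\neq0$ into classes $D_1,\dots,D_r$ according to the line spanned by $\gamma_l$. Note that $r\ge2$. Let $u_i$ be a longest Gale vector of $D_i$, with its sign changed if necessary so that $y(u_i)>0$. For $l\in D_i$ write $\gamma_l=c_lu_i$, and put
$$\nu_i=\sum_{l\in D_i}c_lh_l,\qquad d_{ij}=|\det(u_i,u_j)|,\qquad d_i=\max_jd_{ij}.$$
Since $\sgn y(\gamma_l)=\sgn c_l$, and since $h$ is linear, we have
\begin{equation}\label{eq:qnu}
q(S)=-\frac12\sum_{i<j}\nu_i\nu_jd_{ij}\qquad\text{and}\qquad\sum_i\nu_iu_i=\sum_{l\in S}h_l\gamma_l=0.
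\end{equation}

\begin{lemma}\label{lem:indep}
The number $q(S)$ is independent of $y$. If all $u_j$ with $j\ne i$ lie on one side of the line $\R u_i$, then the terms of $q(S)$ in \eqref{eq:qnu} that involve $i$ add up to zero.
\end{lemma}

\begin{proof}
Under the hypothesis of the second claim, $\sum_j\nu_jd_{ij}=\pm\det(u_i,\sum_j\nu_ju_j)=0$. Now rotate $y$. The data in \eqref{eq:qnu} change only when $\ker y$ passes through a line $\R u_i$, and then only $u_i$ and $\nu_i$ change sign. At that moment the second claim applies to $i$, so $q(S)$ is unaffected.
\end{proof}

\subsection{The second moment}

\begin{theorem}\label{thm:moment}
For all $A$, $\mu$ and $h$,
$$\int_Zh(x)^2\,dx=\int_{n+2}q(S)\,dS.$$
\end{theorem}

\begin{proof}
Take any presentation $Z=\sum_{j=1}^K[-\frac12v_j,\frac12v_j]$. Integrating over the pieces in Theorem \ref{thm:tiling} gives
\begin{equation}\label{eq:tiles}
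\int_Zh^2=\sum_B|\det B|\left(\frac14\Big(\sum_{j\notin B}\varepsilon_j(B)h(v_j)\Big)^2+\frac1{12}\sum_{i\in B}h(v_i)^2\right).
\end{equation}
Expand the square. The diagonal terms, together with the last sum, contribute between $0$ and $\frac V4\sum_jh(v_j)^2$. We group the remaining terms, which are indexed by $(B,j,k)$ with $j\neq k$, according to the spanning set $S=B\cup\{j,k\}$.

For such a set $S$, let $(y_l)_{l\in S}=(y(\gamma_l))_{l\in S}$ be a nonzero dependence orthogonal to $\rho$. If $\gamma_l\ne0$, then the dependences of $S$ vanishing at $l$ form a line, so the nonzero ones have minimal support. As $\rho$ is generic, it follows that $y_l\neq0$. Thus $y$ may be used in Definition \ref{def:q}. If $B=S\setminus\{j,k\}$ is a basis, then our dependence equals $y_j\lambda^{B,j}+y_k\lambda^{B,k}$. Pairing with $\rho$ yields
$$\varepsilon_j(B)\,\varepsilon_k(B)=-\sgn y_j\,\sgn y_k.$$
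By \eqref{eq:gale}, the terms belonging to $S$ therefore add up to $q(S)$, computed for the vectors $(v_l)_{l\in S}$.

Apply this to the presentation in which each vector $\mu_ja_j/L$ is repeated $L$ times. The diagonal contribution is $O(1/L)$. By \eqref{eq:gale} and Definition \ref{def:q}, multiplying one vector of a list by $t>0$ multiplies $q$ by $t$. Each list in $[N]^{n+2}$ arises from $L^{n+2}(1+O(1/L))$ ordered choices of $n+2$ distinct copies, and each set of $n+2$ copies has $(n+2)!$ orderings. Letting $L\to\infty$ finishes the proof.
\end{proof}

\section{The circuit form}\label{sec:form}

Here we introduce the quadratic form that will stand in for the variance, and we show that it is large compared with the width. No assumption on $A$ is made in this section.

\begin{definition}
The \textbf{circuit form} of $(A,\mu)$ is
$$\Gamma(h)=\frac1V\int_{\rm circ}V_C\,|\pi_Ch|^2\,dC.$$
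\end{definition}

For a list $S$ of length $n+1$, let $\delta(S)=\max_{e\in S}|\det(S\setminus e)|$. If $S$ spans $\R^n$, then it contains a unique circuit $C(S)$, consisting of the elements $e$ with $\det(S\setminus e)\neq0$, and $\delta(S)=|\det_{C(S)}(S\setminus C(S))|$ by \eqref{eq:detC}. If $S$ does not span, then $\delta(S)=0$ and $\det_C(S\setminus C)=0$ for each circuit $C\subset S$. Hence \eqref{eq:split} gives
\begin{equation}\label{eq:gammaS}
V\,\Gamma(h)=\int_{n+1}\delta(S)\,|\pi_{C(S)}h|^2\,dS,
\end{equation}
where only spanning lists contribute.

\begin{proposition}\label{prop:gamma}
For every linear form $h$ we have $\Gamma(h)\ge w(h)^2/(2n)$. If equality holds for some $h\neq0$, then $Z$ is a parallelepiped.
\end{proposition}

\begin{proof}
Replacing $a_j$ by $-a_j$ changes neither $Z$ nor $\Gamma$, so we assume $h_j\ge0$ for all $j$. For a list $S$ of length $n+1$, put
$$z_S=\sum_{e\in S}|\det(S\setminus e)|^{1/2}\,a_e.$$
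This vector lies in $U_{C(S)}$ if $S$ spans, and it is zero otherwise. By \eqref{eq:split},
\begin{equation}\label{eq:pairing}
\int_{n+1}\delta(S)^{1/2}\langle h,z_S\rangle\,dS\ \ge\ \int_{n+1}\sum_{e\in S}|\det(S\setminus e)|\,h_e\,dS=V\,w(h).
\end{equation}
Next we expand $|z_S|^2$. The diagonal terms integrate to $V\sum_j\mu_j|a_j|^2=nV$. For $e\neq f$ and $R=S\setminus\{e,f\}$, the term indexed by $(e,f)$ is
$$|\det(R,a_f)|^{1/2}\,|\det(R,a_e)|^{1/2}\,\langle a_e,a_f\rangle.$$
So, by \eqref{eq:split} and \eqref{eq:bessel}, the off-diagonal terms integrate to
\begin{equation}\label{eq:offdiag}
\int_{n-1}\Big|\sum_j\mu_j|\det(R,a_j)|^{1/2}a_j\Big|^2dR\ \le\ \int_{n-1}\sum_j\mu_j|\det(R,a_j)|\,dR=nV.
\end{equation}
Thus $\int_{n+1}|z_S|^2\,dS\le2nV$. Since $\langle h,z_S\rangle=\langle\pi_{C(S)}h,z_S\rangle$, the Cauchy--Schwarz inequality turns \eqref{eq:gammaS} and \eqref{eq:pairing} into
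$$V^2w(h)^2\le V\,\Gamma(h)\cdot2nV,$$
which is the claimed bound.

Suppose that equality holds and $h\neq0$. Then \eqref{eq:offdiag} is an equality. For each list $R$ of length $n-1$ spanning a hyperplane, some linear form must then take the value $|\det(R,a_j)|^{1/2}$ at $a_j$ for all $j$. This form is nonzero and vanishes on $R$. Hence every hyperplane spanned by vectors of $A$ has all of $A$ weakly on one side. Fix a basis $B$. It follows that each $a_j$ has nonnegative coordinates in $B$. If two of these coordinates, say those at $i$ and $k$, were positive, then the hyperplane spanned by $a_j$ and $B\setminus\{i,k\}$ would strictly separate $a_i$ from $a_k$. So each $a_j$ is parallel to a vector of $B$, and $Z$ is a parallelepiped.
\end{proof}

\section{Comparison of the variance and the circuit form}\label{sec:compare}

We connect Sections \ref{sec:moment} and \ref{sec:form} by summing one quantity in two ways. Let $C$ be a circuit, let $m=m_C$, and let $T$ be a list of length $m+1$, with elements numbered $0,\dots,m$. Put
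$$p_l=(-1)^l{\det}_C(T\setminus l),\qquad\|p\|=\max_l|p_l|,\qquad\iota=\sum_{l\in T}p_lh_l.$$
By Cramer's rule, $\sum_lp_la_l\in U_C$. Moreover, $p\ne0$ exactly when $C\cup T$ spans $\R^n$. We define the \textbf{defect}
$$b(C,T)=\iota^2/\|p\|,$$
with $b(C,T)=0$ if $p=0$. It does not depend on the order within $C$ or $T$. Note that $C\cup T$ has length $n+2$. We first sum the defects with $C\cup T$ fixed, and then with $C$ fixed.

\subsection{Summing over the circuits of a list}

\begin{lemma}\label{lem:planar}
For every list $S$ of length $n+2$,
$$\sum_{C\subset S}b(C,S\setminus C)\le12\kappa^2q(S),$$
the sum being over the circuits contained in $S$. If $A$ is unimodular, then the sum equals $6q(S)$.
\end{lemma}

\begin{proof}
If $S$ does not span, then both sides vanish. Otherwise we use the notation of Section \ref{sec:moment}. The dependences of $S$ with minimal support are the nonzero multiples of $(\det(u_i,\gamma_l))_{l\in S}$ for $i=1,\dots,r$. So the circuits in $S$ are the lists $C_i=\bigcup_{j\neq i}D_j$, and
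\begin{equation}\label{eq:ratio}
d_{ij}\le\kappa\,d_{ik}\qquad\text{whenever }j,k\neq i.
\end{equation}

Fix $i$ and let $T=S\setminus C_i$. For $l\in T$ we have $\gamma_l=c_lu_i$, where $c_l=0$ if $\gamma_l=0$. By \eqref{eq:detC} and \eqref{eq:gale}, $|\det(\gamma_e,\gamma_l)|=|\lambda^{C_i}_e|\,|p_l|$ for $e\in C_i$. Maximizing over $e$ gives $|p_l|=d_i|c_l|$. The vector $(c_l)_{l\in T}$ is the restriction of the dependence $(y(\gamma_l)/y(u_i))_{l\in S}$, so it is a dependence of $T$ modulo $U_{C_i}$. Such a dependence is unique up to scaling, and therefore $p_l=\pm d_ic_l$ with a common sign. Hence $\iota=\pm d_i\nu_i$ and $\|p\|=d_i$, and
\begin{equation}\label{eq:bsum}
\sum_{C\subset S}b(C,S\setminus C)=\sum_{i=1}^r\nu_i^2d_i.
\end{equation}
If $r=2$, then $\nu_1=\nu_2=0$ by \eqref{eq:qnu}, and both claims hold. Assume that $r\ge3$.

Suppose first that $A$ is unimodular. Then $d_{ij}=1$ for all $i\neq j$, so each $u_i$ with $i\ge3$ has the form $\pm u_1\pm u_2$. Since $|\det(u_1+u_2,u_1-u_2)|=2$, we get $r=3$. The three vectors lie in an open half-plane, so after relabeling $u_2=u_1+u_3$. By \eqref{eq:qnu}, $(\nu_1,\nu_2,\nu_3)=(t,-t,t)$ for some $t$, and $q(S)=t^2/2$. The sum \eqref{eq:bsum} is $3t^2=6q(S)$.

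In general, single out one class, say $D_1$. Neither $q(S)$ nor \eqref{eq:bsum} depends on $y$, so we may take $\ker y$ close to $\R u_1$. Then $u_2,\dots,u_r$ lie on one side of $\R u_1$. After a linear change of coordinates of determinant $\pm1$ and a relabeling,
$$u_1=(0,1),\qquad u_i=d_{1i}\,(1,x_i)\quad(i\ge2),\qquad x_2<\dots<x_r.$$
Put $t_i=\nu_id_{1i}$ and $\xi_i=t_2+\dots+t_i$. Then $\xi_1=0$, and $\xi_r=0$ by \eqref{eq:qnu}. Lemma \ref{lem:indep} allows us to omit the index $1$ from $q(S)$, so
\begin{equation}\label{eq:squares}
q(S)=-\frac12\sum_{2\le i<j\le r}t_it_j(x_j-x_i)=\frac12\sum_{k=2}^{r-1}\xi_k^2\,(x_{k+1}-x_k).
\end{equation}
The second equality holds because $\sum_{2\le i\le k<j}t_it_j=-\xi_k^2$. For distinct $i,j\ge2$, two applications of \eqref{eq:ratio} give
$$\frac{d_i}{d_{1i}^2}\le\kappa\,\frac{d_{ij}}{d_{1i}^2}=\kappa\,\frac{d_{1j}}{d_{1i}}\,|x_i-x_j|\le\kappa^2|x_i-x_j|.$$
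We use this with $j=i\pm1$, along with $t_i^2\le2\xi_{i-1}^2+2\xi_i^2$, to obtain
$$\sum_{i=2}^r\nu_i^2d_i=\sum_{i=2}^rt_i^2\,\frac{d_i}{d_{1i}^2}\le4\kappa^2\sum_{k=2}^{r-1}\xi_k^2\,(x_{k+1}-x_k)=8\kappa^2q(S).$$
Any of the $r$ classes can be singled out. Adding the $r$ resulting inequalities shows that \eqref{eq:bsum} is at most $8\kappa^2q(S)\cdot r/(r-1)\le12\kappa^2q(S)$.
\end{proof}

\subsection{Summing over the completions of a circuit}
The next lemma is the standard anticommutation relation between exterior and interior multiplication, applied to odd functions of the determinant. We include the short proof. For $\alpha\in\R^N$ and an element $l$ of a list, $\alpha_l$ is the coordinate of $\alpha$ at the index in position $l$.

\begin{lemma}\label{lem:car}
Fix a circuit $C$ and let $m=m_C$. For odd functions $f,g\colon\R\to\R$ and $\alpha,\beta\in\R^N$,
\begin{multline*}
\int_{m+1}\Big(\sum_{k\in T}f(p_k)\alpha_k\Big)\Big(\sum_{l\in T}g(p_l)\beta_l\Big)dT\\
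=\langle\alpha,\beta\rangle_\mu\int_mf({\det}_CB)\,g({\det}_CB)\,dB-\int_{m-1}\langle\beta,f_R\rangle_\mu\,\langle\alpha,g_R\rangle_\mu\,dR,
\end{multline*}
where $f_R=(f(\det_C(R,a_j)))_{j\in[N]}$ and $g_R$ is defined likewise. The last term is omitted if $m=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the terms with $k=l$ give the first summand. For $k\neq l$ and $R=T\setminus\{k,l\}$, there is a sign $s$ with $p_k=s\det_C(R,a_l)$ and $p_l=-s\det_C(R,a_k)$. As $f$ and $g$ are odd, the corresponding term is
$$-f({\det}_C(R,a_l))\,\beta_l\cdot g({\det}_C(R,a_k))\,\alpha_k.$$
By \eqref{eq:split} again, these terms give the second summand.
\end{proof}

\begin{lemma}\label{lem:completion}
For every circuit $C$,
$$\int_{m_C+1}b(C,T)\,dT\ \ge\ \frac{V_C\,|\pi_Ch|^2}{2\kappa-1}.$$
If $A$ is unimodular, then the integral equals $V_C\,|\pi_Ch|^2$.
\end{lemma}

\begin{proof}
Let $m=m_C$, $z=\pi_Ch$ and $\varphi_j=\langle z,a_j\rangle$. Since $\sum_lp_la_l\in U_C$, we have $\iota=\sum_lp_l\varphi_l$. By \eqref{eq:frame}, $\langle\varphi,\varphi\rangle_\mu=|z|^2$, and
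$$\sum_j\mu_j\varphi_j\,{\det}_C(R,a_j)={\det}_C(R,z)=0$$
for every $R$, because $z\in U_C$. Thus the last term in Lemma \ref{lem:car} vanishes when $\alpha=\beta=\varphi$ and $f(x)=x$. For every odd $g$ we get
\begin{equation}\label{eq:exact}
\int_{m+1}\iota\cdot\sum_{l\in T}g(p_l)\varphi_l\;dT=|z|^2\int_m{\det}_CB\cdot g({\det}_CB)\,dB.
\end{equation}
Write $\theta=\sum_l\sgn(p_l)\varphi_l$. With $g=\sgn$, equation \eqref{eq:exact} reads
\begin{equation}\label{eq:iotatheta}
\int_{m+1}\iota\,\theta\;dT=V_C|z|^2.
\end{equation}
If $A$ is unimodular, then all $p_l$ lie in $\{0,\pm1\}$. In that case $\iota\theta=\iota^2=b(C,T)$, which proves the second claim.

In general, suppose that $p\neq0$, and let $e_0\in C$ be as in the definition of $\det_C$. The list $(C\setminus e_0)\cup T$ has length $n+1$ and spans $\R^n$. Its dependence is therefore unique up to scaling, and by Cramer's rule it has entries $\pm p_l$ on $T$. So each nonzero $|p_l|$ lies between $\|p\|/\kappa$ and $\|p\|$. For $t>0$, define the odd function
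$$f_t(x)=\begin{cases}\sgn x&\text{if }|x|\le t\le2\kappa|x|,\\0&\text{otherwise.}\end{cases}$$
If $\|p\|\le t\le2\|p\|$, then $f_t(p_l)=\sgn p_l$ for all $l$. Hence
$$\|p\|\,\theta^2\le\int_0^\infty\Big(\sum_{l\in T}f_t(p_l)\varphi_l\Big)^2dt.$$
Apply Lemma \ref{lem:car} with $f=g=f_t$ and $\alpha=\beta=\varphi$. The term that is subtracted is now nonnegative. Since $\int_0^\infty f_t(x)^2\,dt=(2\kappa-1)|x|$, we conclude that
$$\int_{m+1}\|p\|\,\theta^2\,dT\le(2\kappa-1)\,V_C|z|^2.$$
Finally, \eqref{eq:iotatheta} and the Cauchy--Schwarz inequality give
$$\big(V_C|z|^2\big)^2\le\Big(\int_{m+1}b(C,T)\,dT\Big)\cdot(2\kappa-1)\,V_C|z|^2,$$
and the first claim follows.
\end{proof}

\subsection{The comparison}

\begin{proposition}\label{prop:compare}
For every linear form $h$ we have $\Gamma(h)\le12\kappa^2(2\kappa-1)\,\sigma^2(h)$. If $A$ is unimodular, then $\Gamma(h)=6\,\sigma^2(h)$.
\end{proposition}

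\begin{proof}
The splitting rule gives
$$\int_{n+2}\sum_{C\subset S}b(C,S\setminus C)\,dS=\int_{\rm circ}\int_{m_C+1}b(C,T)\,dT\,dC.$$
The left side is at most $12\kappa^2V\sigma^2(h)$ by Lemma \ref{lem:planar} and Theorem \ref{thm:moment}. The right side is at least $V\Gamma(h)/(2\kappa-1)$ by Lemma \ref{lem:completion}. For unimodular $A$, the same statements show that the two sides equal $6V\sigma^2(h)$ and $V\Gamma(h)$.
\end{proof}

\section{Covariance and isotropic radius of zonotopes}\label{sec:proofs}

We now deduce the three theorems of the Introduction.

\subsection{The unimodular case}
For a basis $B$ and $j\in[N]$, let $C(B,j)$ be the unique circuit of the list obtained by appending $j$ to $B$. The following is Theorem \ref{main:cov}, stated for quadratic forms.

\begin{theorem}\label{thm:cov}
Let $A$ be unimodular, and let the basis $B$ be chosen with probability $V^{-1}\prod_{i\in B}\mu_i$. Then
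$$\sigma^2(h)=\frac16\sum_{j=1}^N\mu_j\,\E\,\frac{|\pi_{C(B,j)}h|^2}{|C(B,j)|}.$$
\end{theorem}

\begin{proof}
A spanning list $S$ of length $n+1$ has $\delta(S)=1$ and $\sum_{e\in S}|\det(S\setminus e)|=|C(S)|$. So \eqref{eq:gammaS} and \eqref{eq:split} give
$$V\,\Gamma(h)=\int_n|\det B|\sum_j\mu_j\,\frac{|\pi_{C(B,j)}h|^2}{|C(B,j)|}\,dB.$$
Now apply Proposition \ref{prop:compare}.
\end{proof}

\begin{example}
Take $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(1,1)$ with unit weights, so that $Z$ is a hexagon. Each $j$ belongs to $B$ with probability $2/3$, and otherwise $C(B,j)$ has three elements and spans the plane. The projections onto the three lines $\R a_j$ add up to $3/2$ times the identity. Hence
$$\sigma^2(h)=\frac16\left(\frac23\cdot\frac12\cdot\frac32+3\cdot\frac13\cdot\frac13\right)|h|^2=\frac5{36}|h|^2.$$
The first coordinate has $|h|^2=2$, so its variance is $5/18$. This agrees with its density, which is $(2-|x|)/3$ on $[-1,1]$.
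\end{example}

\begin{theorem}\label{thm:sharp}
If a zonotope $Z$ tiles $\R^n$ by translations, then
$$\sigma^2(h)\ge\frac{w(h)^2}{12n}$$
for every linear form $h$. Thus $\rad(Z)\le\sqrt{3n}$, and $\rad(Z)=\sqrt{3n}$ if and only if $Z$ is a parallelepiped.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mcmullen} we may assume that $Z=Z_{A,\mu}$ with $A$ unimodular. Propositions \ref{prop:compare} and \ref{prop:gamma} give $\sigma^2(h)=\Gamma(h)/6\ge w(h)^2/(12n)$, and equality for some $h\neq0$ forces $Z$ to be a parallelepiped. Conversely, on the cube $[-\frac12,\frac12]^n$ the sum of the coordinates has width $n$ and variance $n/12$.
\end{proof}

\subsection{Bounded circuit imbalance}

\begin{theorem}\label{thm:kappa}
For all $A$, $\mu$ and $h$ we have $\sigma^2(h)\ge w(h)^2/(48\kappa^3n)$. Thus $\rad(Z_{A,\mu})\le\sqrt{12\kappa^3n}$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:gamma} and \ref{prop:compare} give $w(h)^2/(2n)\le\Gamma(h)\le24\kappa^3\sigma^2(h)$.
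\end{proof}

\begin{corollary}\label{cor:classes}
Let $Z$ be an $n$-dimensional zonotope whose edges are parallel to columns of an integer matrix $M$.
\begin{enumerate}
\item If each column of $M$ has $\ell_1$-norm at most $2$, then $\rad(Z)\le\sqrt{96n}$. This includes the root systems of types $A$, $B$, $C$ and $D$.
\item If all minors of $M$ are at most $\Delta$ in absolute value, then $\rad(Z)\le\sqrt{12\Delta^3n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A$ consist of the columns that occur as edge directions, viewed in their span. Every circuit of $A$ is a circuit of $M$. In the first case $M$ is an Edmonds--Johnson matrix, and these have circuit imbalance at most $2$; see \cite[Section 3.2]{ENV}. In the second case $\kappa\le\Delta$ by Cramer's rule. Apply Theorem \ref{thm:kappa}.
\end{proof}

\begin{remark}
Theorem \ref{thm:moment} and Proposition \ref{prop:gamma} hold for all zonotopes, and $\kappa$ enters only through Lemmas \ref{lem:planar} and \ref{lem:completion}. In the first of these it keeps distinct Gale directions apart, so that the gaps in \eqref{eq:squares} are not too small. We do not know how to treat Gale directions that are distinct but nearly equal, as the Question would require.
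\end{remark}

\subsection{An application to Alexander polynomials}
For a nonzero polynomial $f(t)=\sum_kc_kt^k$ with nonnegative coefficients, let $\Var f$ be the variance of the distribution that gives $k$ the probability $c_k/f(1)$. A configuration is \textbf{flat} if some linear form takes the value $1$ on all of its vectors. For flat unimodular $A$, let $f_A(t)=\sum_Bt^{\ext(B)}$.

K\'alm\'an, M\'esz\'aros and Postnikov \cite[Theorems 5.3 and 5.5]{KMP} identified two instances of $f_A$. One is the Murasugi--Stoimenow polynomial \cite{MS} of a connected Eulerian digraph; here $N$ is the number of edges and $n$ is the cycle rank. The other is $\Delta_L(-t)$, up to a unit, where $\Delta_L$ is the Alexander polynomial of the special alternating link $L$ built on a connected plane bipartite graph; here $N$ is the number of crossings and $n+1$ is the number of Seifert circles. These coefficient sequences are log-concave \cite{HMV,KMP,GY}. Theorem \ref{thm:sharp} adds that they cannot be sharply peaked.

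\begin{corollary}
If $A$ is flat and unimodular, then
$$\Var f_A\ge\frac{N^2-n^2}{12n}.$$
In particular, this bound holds for the two families of polynomials above.
\end{corollary}

\begin{proof}
Take all $\mu_j=1$, and let $h(a_j)=1$ for all $j$, so that $w(h)=N$. The mean of $h$ on the piece indexed by $B$ is $\ext(B)-(N-n)/2$. All pieces have volume $1$, and the mean of $h$ on $Z$ is $0$. So \eqref{eq:tiles} says that $\sigma^2(h)=\Var f_A+n/12$, and Theorem \ref{thm:sharp} applies.
\end{proof}

The bound is attained by $(1+t+\dots+t^{k-1})^n$, which comes from a connected sum of $n$ copies of the $(2,k)$ torus link.

\end{document}
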